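\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\half}{\mathrm{half}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\xrightarrow{\Prob}}
\newcommand{\tod}{\xrightarrow{d}}

\title{A Short Proof of Bulk Directed Landscape Convergence\\ in Half-Space Models}
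\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that half-space exponential last passage percolation (LPP) and the
half-space log-gamma polymer, observed at distance $f(n)n^{2/3}$ from the
boundary, converge to the directed landscape for every $f(n)\to\infty$, provided
that the boundary attraction is $o(f(n)n^{-1/3})$. We give a short proof that
covers both models at once. Its only external input is the full-space
convergence. All the tail estimates of the original proof are replaced by one
maximal inequality, which we derive from the Burke property by a stopping
argument. The same tools recover the sharpness of the condition on the boundary
and the one-point phase transition for LPP, without Pfaffian formulas, and they
extend the phase transition to the log-gamma polymer.
\end{abstract}

\section{Introduction}

The directed landscape $\mathcal L$ of Dauvergne, Ortmann, and Vir\'ag
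\cite{DOV22} is the conjectured scaling limit of planar last passage and polymer
models in the Kardar--Parisi--Zhang (KPZ) class. In this scaling, paths of length
$n$ wander by $n^{2/3}$ and their weights fluctuate by $n^{1/3}$. Two models for
which the convergence is known are exponential LPP \cite{DV21} and the log-gamma
polymer \cite{Zha25}.

In a half-space, an attractive boundary can pin the paths, and the fluctuations
then become Gaussian. This transition was found by Baik and Rains \cite{BR01}.
It was established for exponential LPP in \cite{BBCS18} and for the log-gamma
polymer in \cite{IMS22}; see also \cite{DaZ23,Gin24} for the pinned phase. Within
distance $O(n^{2/3})$ of a critical or subcritical boundary, exponential LPP
converges to the half-space directed landscape of Dauvergne and Zhang \cite{DZ26}.

X.~Zhang \cite{Zha26b}, extending the note \cite{Zha26a}, determined what happens
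farther away. At distance $f(n)n^{2/3}$, with $f(n)\to\infty$ arbitrarily slowly,
both half-space models converge to $\mathcal L$ as long as the attraction is
$o(f(n)n^{-1/3})$. The proof shows that paths touching the boundary are
negligible. A union bound is too costly when $f$ grows slowly, so uniform
estimates are needed. They are assembled from geodesic ordering and Holley's
inequality, tail bounds for paths inside and outside parallelograms, a multiscale
chaining argument, separate bounds for steep slopes, and a comparison of the
half-space model with a stationary full-space model.

We prove the same theorem without these ingredients. Write $F(x;v)$ for the last
passage time or the free energy. The argument has three steps.
\begin{itemize}
\item For explicit linear functions $\ell$ and rates $\lambda>0$, and for every
fixed endpoint $v$,
\[
\Prob\bigl(F(x;v)>\ell(v-x+e_2)+s\ \text{ for some }x\bigr)\le e^{-\lambda s}.
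\]
The bound covers all starting points, at all distances and slopes, in both the
half-space and the full space (Lemma~\ref{lem:max}).
\item We cut a path where it first touches the boundary and apply this bound to
one piece and its mirror image to the other. The location of the cut cancels from
the sum. This controls the touching paths between one pair of endpoints
(Proposition~\ref{prop:one-pair}).
\item Any touching path in the observation window extends to a touching path
between one fixed outer pair. By the full-space convergence, the extension costs
only $O(n^{1/3})$ after centering. This controls all pairs at once
(Proposition~\ref{prop:all-pairs}).
\end{itemize}
The proof of convergence is complete at the end of Section~\ref{sec:proof}.

The paper \cite{Zha26b} also shows that the condition on the attraction is sharp,
and it proves a phase transition for LPP using shift invariance \cite{He26} and
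steepest descent for the Pfaffian formula of \cite{BBCS18}. In
Sections~\ref{sec:phase} and~\ref{sec:sharp} we obtain these results from the
tools above and one path-switching inequality. The argument applies equally to
the log-gamma polymer, for which the transition is anticipated but not proved in
\cite{Zha26b}.

Several ideas below are borrowed. The coupling of the two environments, the
separation of touching from non-touching paths, and the use of one outer pair
come from \cite{Zha26b}. The Burke property is from \cite{BCS06,Sep12}, with
half-space versions in \cite{BFO20,BKL20,BC23}. Lemma~\ref{lem:mgf} is a
half-space form of an identity of Rains \cite{Rai00}, who also used it to predict
Gaussian limits. We prove it by the change of measure of Emrah, Janjigian, and
Sepp\"al\"ainen \cite{EJS20}; see \cite{LS23} for full-space polymers.
Stationarity is used for half-space fluctuation bounds in \cite{GT24,DZ26}. The
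stopping argument is the classical one behind Doob's inequality, and maximal
inequalities of Ottaviani type for LPP appear in \cite{Led16} and
\cite[Section~10.2]{DV21}. Extending paths to outer endpoints goes back to
\cite{BSS14}, and comparison with stationary increments by path crossing to
\cite{CP15}. To our knowledge, Lemma~\ref{lem:max} and the proofs built on it are
new.

\section{Models and Main Results}

\subsection{Notations}
Points $x=(x_1,x_2)\in\Z^2$ are ordered coordinatewise by $\preceq$. We write
$e_1,e_2$ for the unit vectors, $\zero=(0,0)$, $\one=(1,1)$, and
$\langle x\rangle=x_1+x_2$. The half-space and its boundary are
$\HH=\{x:x_1\ge x_2\}$ and $\D=\{x:x_1=x_2\}$. All paths are up-right lattice
paths. The space $C(\R^4_+,\R)$ of continuous functions on
$\R^4_+=\{(x,s;y,t):s<t\}$ carries the topology of locally uniform convergence.
The symbol $O_\Prob(a_n)$ denotes $a_n$ times a tight sequence, and
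$o_\Prob(a_n)$ denotes $a_n$ times a sequence tending to $0$ in probability.
Throughout, $f(n)\to\infty$ and $r_n=\lfloor f(n)n^{2/3}\rfloor$.

\subsection{Exponential LPP and the log-gamma polymer}
We treat the two models together by the following dictionary, in which $\Psi_0$
is the digamma function and $a>0$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
 & exponential LPP & log-gamma polymer\\ \hline
$\alpha$ & $1/2$ & any fixed $\alpha>0$\\
weight law $\mu_a$ & $\mathrm{Exp}(a)$ & $-\log\mathrm{Gamma}(a)$\\
mean $m(a)$ of $\mu_a$ & $1/a$ & $-\Psi_0(a)$\\
$b\oplus b'$ & $\max\{b,b'\}$ & $\log(e^b+e^{b'})$
\end{tabular}
\end{center}
In both cases $m'<0<m''$, and $\mu_a$ is stochastically decreasing in $a$. If
$X\sim\mu_a$ and $\lambda<a$, then
\begin{equation}\label{eq:tilt}
\E e^{\lambda X}=\exp\int_{a-\lambda}^a m(t)\,dt,
\qquad\text{and tilting $\mu_a$ by $e^{\lambda X}$ gives $\mu_{a-\lambda}$.}
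\end{equation}
An $\oplus$-sum of $k$ terms lies between their maximum and their maximum plus
$\log k$. An empty $\oplus$-sum is $-\infty$.

\begin{definition}
The full-space environment consists of independent weights
$\omega_z\sim\mu_{2\alpha}$, $z\in\Z^2$. The half-space environment with boundary
parameter $\theta<\alpha$ consists of independent weights $\omega_z$, $z\in\HH$,
with law $\mu_{2\alpha}$ off $\D$ and law $\mu_{\alpha-\theta}$ on $\D$. For
$\bullet\in\{\full,\half\}$, set
\[
F^\bullet(u;v)=\bigoplus_{\pi:u\to v}\ \sum_{z\in\pi}\omega_z ,
\]
where $\pi$ runs over the paths in $\Z^2$ or in $\HH$, respectively.
\end{definition}

Thus $F^\bullet$ is the last passage time or the free energy, and $\theta>0$ is
attractive. Both environments are invariant in law under translations along $\D$
and under the reflection $\mathcal R(i,j)=(1-j,1-i)$, which reverses the
direction of paths.

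\subsection{Main results}
Let $(c_1,c_2,c_3)=(1,2^{5/3},2^{-4/3})$ for LPP. For the polymer, let
$(c_1,c_2,c_3)=(2,q^{-2},2^{-1/2}q\sigma_p)$, where $q$ and $\sigma_p$ are the
constants of \cite[Section~3]{Zha25}; the constant $p$ there is $m(\alpha)$. Put
$(x,s)_n=(\lfloor c_1ns\rfloor+\lfloor c_2n^{2/3}x\rfloor+r_n,\lfloor c_1ns\rfloor)$
and
\[
\mathcal L_n^\bullet(x,s;y,t)
=c_3n^{-1/3}\bigl[F^\bullet(u;v)-m(\alpha)\langle v-u\rangle\bigr],
\qquad u=(x,s)_n,\quad v=(y,t)_n .
\]
We interpolate $\mathcal L_n^\bullet$ linearly between grid points. The
conventions of \cite{Zha26b} omit the weight at $u$ and round the endpoints
differently. This has no effect on any limit below, because the omitted weights
are $O_\Prob(\log n)$ uniformly on compact sets and our estimates are uniform in
the lattice endpoints.

We use one result from the literature. By translation invariance, it does not
depend on $f$.

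\begin{theorem}[\cite{DV21} for LPP, {\cite[Theorem~1.6]{Zha25}} for the polymer]
\label{thm:full}
$\mathcal L_n^\full\to\mathcal L$ in distribution in $C(\R^4_+,\R)$.
\end{theorem}

The main theorem combines Theorems~2.5 and~2.6 of \cite{Zha26b}.

\begin{theorem}\label{thm:main}
In either model, let the boundary parameters $\theta_n<\alpha$ satisfy
$\max\{\theta_n,0\}=o(f(n)n^{-1/3})$. Then $\mathcal L_n^\half\to\mathcal L$ in
distribution in $C(\R^4_+,\R)$.
\end{theorem}

Theorem~\ref{thm:full} is also an input in \cite{Zha26b}. It cannot be avoided,
since it is the case $f(n)=n$ of Theorem~\ref{thm:main}.

Stronger attraction is described by the function
\begin{equation}\label{eq:h}
h_{u,v}(t)=(v_1-u_2)\,m(\alpha+t)+(v_2-u_1)\,m(\alpha-t),\qquad |t|<\alpha .
\end{equation}
Its value $h_{u,v}(0)=m(\alpha)\langle v-u\rangle$ is the centering used above.

\begin{theorem}\label{thm:phase}
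In either model, let $N=N_n$ be integers such that $N/n$ has a limit in
$(0,\infty)$. Suppose that $r_n\le N$ and $0\le\theta_n\le\bar\theta<\alpha$. Set
$u=(r_n,0)$, $v=(r_n+N,N)$, $h=h_{u,v}$, and
\[
D_n=h(\theta_n)-h(0),\qquad \sigma_n=\max\{h'(\theta_n),n^{2/3}\}^{1/2}.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $D_n/\sigma_n\to-\infty$, then $F^\half(u;v)-F^\full(u;v)\toP0$ under
the coupling of Section~\ref{sec:coupling}.
\item If $\sigma_n/n^{1/3}\to\infty$, then there are random variables
$X_n\tod\mathcal N(0,1)$ such that
\[
\frac{F^\half(u;v)-h(0)}{\sigma_n}
=\max\Bigl\{\frac{D_n}{\sigma_n}+X_n,\,0\Bigr\}+o_\Prob(1).
\]
\end{enumerate}
\end{theorem}

The next two corollaries are Theorems~2.7 and~2.8 of \cite{Zha26b}.

\begin{corollary}\label{cor:sharp}
In either model, suppose that $f(n)=O(n^{1/3})$ and
$cf(n)n^{-1/3}\le\theta_n\le\bar\theta<\alpha$ for some $c>0$. Then
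$\mathcal L_n^\half(0,0;0,T)\toP+\infty$ for every sufficiently large $T$.
\end{corollary}

\begin{corollary}\label{cor:lpp}
Consider LPP with $\theta_n=g(n)n^{-1/3}$, fix $T>0$, and write
$L_n=\mathcal L_n^\half(0,0;0,T)$. Suppose that $f(n)/n^{1/3}\to c_f\in[0,T)$,
$\theta_n\to c_g\in[0,1/2)$, and $g(n)/f(n)\to\gamma\in(0,\infty]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma<1/(2T)$, then $L_n\tod\mathcal L(0,0;0,T)$.
\item If $\gamma>1/(2T)$, then $L_n\toP+\infty$ and
\[
\frac1{\sqrt{g(n)}}\Bigl(L_n-\frac{2^{5/3}g(n)(2Tg(n)-f(n))}{1-4\theta_n^2}\Bigr)
\tod\mathcal N\Bigl(0,\ 2^{1/3}\,\frac{4T-(1+4c_g^2)/\gamma}{(1-4c_g^2)^2}\Bigr).
\]
\item If $g(n)=f(n)/(2T)+\xi f(n)^{-1/2}$ with $\xi\in\R$, then, with
$\kappa=1-c_f^2/T^2$,
\[
L_n/\sqrt{f(n)}\tod
\max\bigl\{2^{5/3}\kappa^{-1}\xi+2^{1/6}\kappa^{-1/2}\mathcal N(0,1),\,0\bigr\}.
\]
\end{enumerate}
\end{corollary}

\section{Coupling and Reduction to One Pair of Endpoints}\label{sec:coupling}

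We give the two environments the same weights on $\HH\setminus\D$. For
$u,v\in\HH$, let $F^\bullet_\D(u;v)$ be the part of the $\oplus$-sum over paths
that meet $\D$, and let $F^\inn(u;v)$ be the part over paths that avoid $\D$.
The latter is the same in both environments, and
$F^\bullet=F^\inn\oplus F^\bullet_\D$. In particular,
\begin{equation}\label{eq:split}
0\le F^\bullet-F^\inn\le\exp\bigl(F^\bullet_\D-F^\inn\bigr).
\end{equation}
A path from $u$ to $v$ can meet $\D$ only if $u_1\le v_2$. The following estimate
is proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:one-pair}
Fix $\bar\eps<\alpha$. There is a constant $C=C(\alpha,\bar\eps)$ with the
following property. Let $0\le\eps<\eps+\lambda\le\bar\eps$ and $\theta\le\eps$,
and let $u,v\in\HH\setminus\D$ with $u_1\le v_2$. Then for $s\ge0$ and
$\bullet\in\{\full,\half\}$,
\[
\Prob\Bigl(F^\bullet_\D(u;v)>\frac1\lambda\int_\eps^{\eps+\lambda}h_{u,v}(t)\,dt
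+2s+\log(v_2-u_1+1)+C\Bigr)\le2e^{-\lambda s}.
\]
\end{proposition}

For an integer $K\ge1$, let $W_n(K)$ be the set of pairs $(u,v)$ with
$v_2-u_2\ge n/K$ whose points both lie in
\[
\{z\in\Z^2:\ |z_2|\le Kn,\ \ |z_1-z_2-r_n|\le Kn^{2/3}\}.
\]
For large $n$, this region lies in $\HH\setminus\D$. A tilde denotes centering
and scaling:
$\widetilde F(u;v)=n^{-1/3}[F(u;v)-m(\alpha)\langle v-u\rangle]$. The pairs in
$W_n(K)$ correspond to grid points in a fixed compact subset of $\R^4_+$, so
Theorem~\ref{thm:full} gives
\begin{equation}\label{eq:tight}
\max_{W_n(K)}|\widetilde F^\full|=O_\Prob(1)\qquad\text{for every }K.
\end{equation}

\begin{proposition}\label{prop:all-pairs}
Under the hypothesis of Theorem~\ref{thm:main}, for every $K$ and
$\bullet\in\{\full,\half\}$,
\[
\max_{W_n(K)}\widetilde F^\bullet_\D\toP-\infty
\qquad\text{and}\qquad
\max_{W_n(K)}|\widetilde F^\inn|=O_\Prob(1).
\]
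\end{proposition}

\begin{proof}
Let $u_*=(r_n-2Kn,-2Kn)$ and $v_*=(r_n+2Kn,2Kn)$. We first show that
\begin{equation}\label{eq:outer}
\widetilde F^\bullet_\D(u_*;v_*)\toP-\infty .
\end{equation}
If $r_n>4Kn$, the left side equals $-\infty$, so we consider only those $n$ with
$r_n\le4Kn$. Take $\eps=\lambda=\max\{\theta_n,n^{-1/3}\}$. Then
$\eps n/r_n\to0$, and hence $\eps\to0$. The function $h=h_{u_*,v_*}$ satisfies
\[
h(t)=(4Kn+r_n)m(\alpha+t)+(4Kn-r_n)m(\alpha-t)
=h(0)-2|m'(\alpha)|r_nt+O(nt^2).
\]
With $s=|m'(\alpha)|r_n\eps$, its average over $[\eps,2\eps]$ is therefore
$h(0)-(3+o(1))s$. Both $s/n^{1/3}$ and $\lambda s$ are at least
$|m'(\alpha)|r_nn^{-2/3}$, which tends to infinity. By
Proposition~\ref{prop:one-pair}, $F^\bullet_\D(u_*;v_*)\le h(0)-(1+o(1))s$ with
probability tending to one. This proves \eqref{eq:outer}.

Now let $(u,v)\in W_n(K)$. Concatenating paths gives
\[
F^\bullet(u_*;u-e_2)+F^\bullet_\D(u;v)+F^\bullet(v+e_1;v_*)\le F^\bullet_\D(u_*;v_*).
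\]
For large $n$, the pairs $(u_*,u-e_2)$ and $(v+e_1,v_*)$ belong to $W_n(2K)$.
Hence
\begin{equation}\label{eq:extend}
\max_{W_n(K)}\widetilde F^\bullet_\D
\le\widetilde F^\bullet_\D(u_*;v_*)-2\min_{W_n(2K)}\widetilde F^\bullet+o(1).
\end{equation}
For $\bullet=\full$, the right side tends to $-\infty$ by \eqref{eq:outer} and
\eqref{eq:tight}. Since
$F^\inn\le F^\full\le\max\{F^\inn,F^\full_\D\}+\log2$, it follows from
\eqref{eq:tight} that, with probability tending to one,
$|F^\full-F^\inn|\le\log2$ on $W_n(K)$. This proves the claim about $F^\inn$ for
every $K$. Finally, $F^\half\ge F^\inn$, so the right side of \eqref{eq:extend}
also tends to $-\infty$ for $\bullet=\half$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:all-pairs} and \eqref{eq:split}, for every $K$,
\[
\max_{W_n(K)}|F^\half-F^\full|\toP0 .
\]
On a given compact subset of $\R^4_+$, the fields $\mathcal L_n^\bullet$ use only
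pairs in $W_n(K)$, for some fixed $K$ and all large $n$. Thus
$\mathcal L_n^\half-\mathcal L_n^\full\to0$ locally uniformly in probability, and
Theorem~\ref{thm:full} finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:one-pair}}\label{sec:proof}

\subsection{An exact exponential moment}\label{sec:stationary}
Let $\eps,\delta\in(-\alpha,\alpha)$. In the half-space environment with boundary
parameter $\eps$, replace the weights at $(k,0)$, $k\ge1$, by new independent
weights $I_k\sim\mu_{\alpha+\delta}$. Let $G(v)=G_{\eps,\delta}(v)$ be the value
of $F^\half((1,0);v)$ in this modified environment, and set $G(\zero)=0$.
Equivalently, $G(k,0)=I_1+\dots+I_k$ and, for $v\in\HH$ with $v_2\ge1$,
\begin{equation}\label{eq:recursion}
G(v)=\omega_v+
\begin{cases}
G(v-e_1)\oplus G(v-e_2),&v\notin\D,\\
G(v-e_2),&v\in\D.
\end{cases}
\end{equation}

\begin{lemma}[Burke property]\label{lem:burke}
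Let $\delta=\eps$ and $M\ge k\ge0$. The increments
\[
G(i,k)-G(i-1,k),\quad k<i\le M,
\qquad\text{and}\qquad
G(M,j)-G(M,j-1),\quad 1\le j\le k,
\]
are independent. The first kind have law $\mu_{\alpha+\eps}$ and the second kind
have law $\mu_{\alpha-\eps}$.
\end{lemma}

\begin{proof}
Let $I\sim\mu_{\alpha+\eps}$, $J\sim\mu_{\alpha-\eps}$, and
$\omega\sim\mu_{2\alpha}$ be independent, and set
\[
I'=\omega+(I\oplus J)-J,\qquad J'=\omega+(I\oplus J)-I.
\]
Then $(I',J')$ has the same law as $(I,J)$. Indeed, $I'-J'=I-J$. For LPP,
$\min\{I',J'\}=\omega$, while $\min\{I,J\}$ is $\mathrm{Exp}(1)$ and independent
of $I-J$. For the polymer, $e^{-I'}+e^{-J'}=e^{-\omega}$, while $e^{-I}+e^{-J}$
is $\mathrm{Gamma}(2\alpha)$ and independent of $I-J$.

We induct on $k$, the case $k=0$ being the definition. To pass from $k-1$ to $k$,
discard the increment $G(k,k-1)-G(k-1,k-1)$ and add the new independent increment
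$G(k,k)-G(k,k-1)=\omega_{(k,k)}\sim\mu_{\alpha-\eps}$. Then, for $i=k+1,\dots,M$
in turn, replace the bottom and left increments $(I,J)$ of the unit square with
upper right corner $(i,k)$ by its top and right increments. By
\eqref{eq:recursion}, these are $(I',J')$ with the fresh weight
$\omega=\omega_{(i,k)}$. Each replacement preserves the product law.
\end{proof}

\begin{lemma}\label{lem:mgf}
Let $-\alpha<\eps<\delta<\alpha$, and let $v\in\HH$ with $v_2\ge0$. Then
\[
\E e^{(\delta-\eps)G_{\eps,\delta}(v)}
=\exp\int_\eps^\delta\bigl[v_1m(\alpha+t)+v_2m(\alpha-t)\bigr]dt
=\exp\int_\eps^\delta h_{\zero,v}(t)\,dt .
\]
\end{lemma}

\begin{proof}
Put $\lambda=\delta-\eps$ and write $G(v)=\sum_{k\le v_1}I_k+[G(v)-G(v_1,0)]$.
By \eqref{eq:tilt}, the factor $\exp(\lambda\sum_{k\le v_1}I_k)$ contributes
$\exp\int_\eps^\delta v_1m(\alpha+t)\,dt$ and changes the law of
$I_1,\dots,I_{v_1}$ to $\mu_{\alpha+\eps}$. Under the new law,
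Lemma~\ref{lem:burke} shows that $G(v)-G(v_1,0)$ is a sum of $v_2$ independent
$\mu_{\alpha-\eps}$ variables. By \eqref{eq:tilt} again, it contributes
$\exp\int_\eps^\delta v_2m(\alpha-t)\,dt$.
\end{proof}

\subsection{The maximal inequality}
Fix $0\le\eps<\eps+\lambda<\alpha$ and define
\[
A=\frac1\lambda\int_\eps^{\eps+\lambda}m(\alpha+t)\,dt,\qquad
B=\frac1\lambda\int_\eps^{\eps+\lambda}m(\alpha-t)\,dt,\qquad
\ell(x)=Ax_1+Bx_2 .
\]
For $G=G_{\eps,\eps+\lambda}$, Lemma~\ref{lem:mgf} says that
$\E e^{\lambda(G(y)-\ell(y))}=1$ at \emph{every} point $y\in\HH$ with $y_2\ge0$.

\begin{lemma}\label{lem:max}
Let $\theta\le\eps$, $v\in\HH$, and $s\ge0$. For $\bullet\in\{\full,\half\}$,
\[
\Prob\bigl(F^\bullet(x;v)>\ell(v-x+e_2)+s\ \text{ for some }x\in\HH,\ x\preceq v\bigr)
\le e^{-\lambda s}.
\]
\end{lemma}

\begin{proof}
It suffices to let $x$ range over a finite set $S$. Consider first the half-space.
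By stochastic monotonicity we may assume $\theta=\eps$, and after a translation
along $\D$ we may assume $x_2\ge1$ for all $x\in S$.

List $S$ in order of nonincreasing $\langle x\rangle$. Let $E_x$ be the event
that $x$ is the first point in the list with $F^\half(x;v)>\ell(v-x+e_2)+s$.
This event depends only on the weights $\omega_z$ with
$\langle z\rangle\ge\langle x\rangle$, so it is independent of $G(x-e_2)$. Since
$G(v)\ge G(x-e_2)+F^\half(x;v)$, on $E_x$ we have
\[
G(v)-\ell(v)\ge G(x-e_2)-\ell(x-e_2)+s .
\]
The events $E_x$ are disjoint. Therefore
\[
1=\E e^{\lambda(G(v)-\ell(v))}
\ge e^{\lambda s}\sum_{x\in S}\Prob(E_x)\,\E e^{\lambda(G(x-e_2)-\ell(x-e_2))}
=e^{\lambda s}\sum_{x\in S}\Prob(E_x).
\]

In the full space, the probability does not change when $S$ and $v$ are
translated together. Move them so far to the right that no path from $S$ to $v$
meets $\D$. Then $F^\full=F^\half$ for these pairs, and the first case applies.
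\end{proof}

\subsection{Proof of Proposition~\ref{prop:one-pair}}
\begin{proof}[Proof of Proposition~\ref{prop:one-pair}]
Apply Lemma~\ref{lem:max} at $v$, and apply it at $\mathcal Ru$ in the reflected
environment. With probability at least $1-2e^{-\lambda s}$, for all integers
$i\in[u_1,v_2]$,
\begin{align*}
F^\bullet((i,i);v)&\le A(v_1-i)+B(v_2-i+1)+s,\\
F^\bullet(u;(i,i-1))&\le A(i-1-u_2)+B(i-u_1+1)+s .
\end{align*}
The sum of the right sides does not depend on $i$. A path from $u$ enters its
first diagonal vertex $(i,i)$ from $(i,i-1)$, so on this event
\begin{align*}
F^\bullet_\D(u;v)
&\le\bigoplus_{i=u_1}^{v_2}\bigl[F^\bullet(u;(i,i-1))+F^\bullet((i,i);v)\bigr]\\
&\le A(v_1-u_2)+B(v_2-u_1)+2s+\log(v_2-u_1+1)+(2B-A).
\end{align*}
The first two terms equal $\lambda^{-1}\int_\eps^{\eps+\lambda}h_{u,v}(t)\,dt$,
and $2B-A\le3\max_{|t|\le\bar\eps}|m(\alpha+t)|$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

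\section{Phase Transition}\label{sec:phase}

In this section we prove Theorem~\ref{thm:phase}. We write $F=F^\half$ and
$\theta=\theta_n$. The main point is that, in the Gaussian regime, the value from
a diagonal point is close to the stationary value $G_{\theta,\theta}$, whose
exponential moments are controlled by Lemma~\ref{lem:mgf}.

\subsection{Path switching}
For $z\in\D$, let $F_{\preceq z}(x;y)$ be the $\oplus$-sum over the paths from
$x$ to $y$ in $\HH$ that meet $\D$ at some vertex $\preceq z$.

\begin{lemma}\label{lem:switch}
Let $w,x,y\in\HH$ and $z\in\D$ satisfy $w\preceq x\preceq z$ and $y_1\ge z_1$.
For any real weights on $\HH$,
\[
F_{\preceq z}(x;y)+F(w;z)\le F(x;z)+F(w;y).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be a path from $x$ to $y$ through a diagonal vertex $z'\preceq z$, and
let $\pi'$ be a path from $w$ to $z$, both in $\HH$. Both visit every column from
$z_1'$ to $z_1$. The path $\pi$ contains the highest vertex of $\HH$ in the first
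of these columns, and $\pi'$ contains the highest vertex in the last. Disjoint
paths keep their vertical order from one column to the next, so $\pi$ and $\pi'$
intersect. Exchange their parts after the first common vertex. This gives a path
from $x$ to $z$ and a path from $w$ to $y$ with the same total weight, and the
map on pairs of paths is injective.
\end{proof}

Let $H$ be the stationary field $G_{\theta,\theta}$, constructed after a
translation along $\D$ that places its modified row strictly below $x$. Taking
$w$ to be its starting point, we obtain
\begin{equation}\label{eq:switch}
F_{\preceq z}(x;y)\le F(x;z)+H(y)-H(z)
\qquad\text{for all }y\succeq x\text{ in }\HH\text{ with }y_1\ge z_1 .
\end{equation}

\subsection{Gaussian fluctuations from a diagonal point}
\begin{proposition}\label{prop:clt}
Let $0\le\theta\le\bar\theta<\alpha$, and let $v=v_n\in\HH$ satisfy $v_2\ge1$ and
$v_1=O(n)$. Put $\eta=h_{\zero,v}$, and suppose that $\eta'(\theta)=\tau^2$,
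where $\tau/n^{1/3}\to\infty$. Then
\[
X_n:=\frac{F(\one;v)-\eta(\theta)}{\tau}\tod\mathcal N(0,1)
\qquad\text{and}\qquad
G_{\theta,\theta}(v)\le F(\one;v)+o_\Prob(\tau).
\]
\end{proposition}

\begin{proof}
Write $G=G_{\theta,\theta}(v)$ and $\overline Y=(Y-\eta(\theta))/\tau$ for any
variable $Y$. We have $\eta''=O(n)$ on compact subsets of $(-\alpha,\alpha)$ and
$n/\tau^3\to0$. Hence, for every fixed $t\in\R$,
\begin{equation}\label{eq:taylor}
\int_\theta^{\theta+t/\tau}\bigl(\eta(s)-\eta(\theta)\bigr)ds\to t^2/2 .
\end{equation}
Moreover $\eta'(0)\le0$, so $\tau^2=O(n\theta)$, and therefore
$\theta\tau\to\infty$.

\smallskip\noindent\emph{Step 1: exponential moments.}
Fix $t>0$ and let $G'=G_{\theta,\theta+t/\tau}(v)$. Lemma~\ref{lem:mgf} and
\eqref{eq:taylor} give $\E e^{t\overline{G'}}\to e^{t^2/2}$. Now $G'$ is
stochastically smaller than $G$, and it is at least the independent sum
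$I_1+F(\one;v)$. Thus
\begin{equation}\label{eq:sandwich}
\limsup_n\E e^{tX_n}\le e^{t^2/2}\le\liminf_n\E e^{t\overline G}.
\end{equation}
Decompose $G=G^\inn\oplus G_\D$ according to whether the path avoids or meets
$\D$.

\smallskip\noindent\emph{Step 2: paths that avoid the diagonal.}
The variable $G^\inn$ does not involve the diagonal weights, so it is
stochastically smaller than $G_{\theta-L/\tau,\theta}(v)$ for every $L>0$.
Lemma~\ref{lem:mgf} and \eqref{eq:taylor} give
$\limsup_n\E\exp(L\overline{G^\inn})\le e^{-L^2/2}$. For $0<t\le L$, Jensen's
inequality gives $\limsup_n\E\exp(t\overline{G^\inn})\le e^{-tL/2}$. Letting
$L\to\infty$,
\begin{equation}\label{eq:gin}
\E\exp(t\overline{G^\inn})\to0\qquad\text{for every }t>0 .
\end{equation}

\smallskip\noindent\emph{Step 3: paths that meet the diagonal.}
Apply \eqref{eq:switch} in the reflected environment, with $x=\mathcal Rv$,
$z=\zero=\mathcal R\one$, and $y=(0,1-k)=\mathcal R(k,1)$. Every diagonal vertex
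of a path ending at $y$ is $\preceq\zero$. Hence
\[
F_\D((k,1);v)\le F(\one;v)-(J_1+\dots+J_{k-1}),\qquad 1\le k\le v_1,
\]
where the $J_i$ are consecutive vertical increments of $H$. By
Lemma~\ref{lem:burke} they are independent with law $\mu_{\alpha-\theta}$. They
are also independent of the $I_k$, as we may construct $H$ from $\omega$ and a
separate modified row. Splitting $G_\D$ according to the vertex $(k,1)$ at which
the path enters row $1$, we get
\[
G_\D\le F(\one;v)+V,\qquad
V=\log v_1+I_1+\max_{0\le k<v_1}\sum_{i=1}^k(I_{i+1}-J_i).
\]
By \eqref{eq:tilt}, $\E e^{2\theta(I_{i+1}-J_i)}=1$. Doob's inequality then shows
that the maximum exceeds $s$ with probability at most $e^{-2\theta s}$. Since
$\theta\tau\to\infty$, we conclude that $V=o_\Prob(\tau)$ and
$\E e^{tV/\tau}\to1$ for every $t>0$.

\smallskip\noindent\emph{Step 4: conclusion.}
We have shown that
\begin{equation}\label{eq:Gbound}
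G\le\max\{G^\inn,\,F(\one;v)+V\}+\log2 .
\end{equation}
By \eqref{eq:sandwich}, \eqref{eq:gin}, and H\"older's inequality, for every
$t>0$ and $p>1$,
\[
e^{t^2/2}\le\liminf_n\E e^{t(X_n+V/\tau)}\le\liminf_n\bigl(\E e^{ptX_n}\bigr)^{1/p}.
\]
Replace $t$ by $t/p$ and let $p\downarrow1$. Together with \eqref{eq:sandwich},
this gives $\E e^{tX_n}\to e^{t^2/2}$ for every $t>0$.

Such one-sided convergence implies $X_n\tod\mathcal N(0,1)$ \cite{MRS06}. Indeed,
the laws of $X_n$ tilted by $e^x$ have moment generating functions converging on
$(-1,1)$ to that of $\mathcal N(1,1)$, so they converge weakly to
$\mathcal N(1,1)$. Testing against $e^{-x}\phi(x)$, with $\phi$ continuous and
compactly supported, removes the tilt. Finally, $X_n$ is tight and
$\overline{G^\inn}\toP-\infty$ by \eqref{eq:gin}, so \eqref{eq:Gbound} gives the
second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phase}}
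\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Write $r=r_n$ and $\sigma=\sigma_n$. The quantities $F^\inn$ and $F^\full$ do not
depend on the boundary parameter. Hence Proposition~\ref{prop:all-pairs}, applied
with boundary parameter $0$, gives
\begin{equation}\label{eq:bulk}
F^\inn(u;v)=h(0)+O_\Prob(n^{1/3}),\qquad F^\full(u;v)-F^\inn(u;v)\toP0 .
\end{equation}

(i) Take $\eps=\theta$ and $\lambda=1/\sigma$ in Proposition~\ref{prop:one-pair}.
The average of $h$ over $[\theta,\theta+\lambda]$ is
$h(\theta)+\lambda h'(\theta)/2+O(n\lambda^2)\le h(\theta)+O(\sigma)$. Thus
$F_\D(u;v)\le h(\theta)+O_\Prob(\sigma)$, and so
\[
F_\D(u;v)-F^\inn(u;v)\le\sigma\bigl(D_n/\sigma+O_\Prob(1)\bigr)\toP-\infty .
\]
The claim follows from \eqref{eq:split} and \eqref{eq:bulk}.

(ii) For large $n$ we have
$\sigma^2=h'(\theta)=(N-r)|m'(\alpha-\theta)|-(N+r)|m'(\alpha+\theta)|>0$. In
particular, $N-r$ is of order $n$. Translate $u$ and $v$ by
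$-\lfloor(N+r)/2\rfloor\one$. Then $v$ and $\mathcal Ru$ both equal
$\frac12(N+r,N-r)+O(1)$. Proposition~\ref{prop:clt} applies to each of them, with
$\eta(\theta)=h(\theta)/2+O(1)$ and $\tau^2=\sigma^2/2+O(1)$. The two terms of
\[
Y=F(u;\zero)+F(\one;v)
\]
are independent, and the first has the law of $F(\one;\mathcal Ru)$. Hence
$(Y-h(\theta))/\sigma\tod\mathcal N(0,1)$.

We claim that $F_\D(u;v)=Y+o_\Prob(\sigma)$. Concatenation gives
$F_\D(u;v)\ge Y+\omega_{(1,0)}$. In the other direction, \eqref{eq:switch} gives
\[
F_{\preceq\zero}(u;v)\le F(u;\zero)+H(v)-H(\zero).
\]
By Lemma~\ref{lem:burke}, the increments $H(k,0)-H(k-1,0)$, $k\ge1$, are
independent with law $\mu_{\alpha+\theta}$. They are independent of the weights
above row $0$, and $H$ satisfies \eqref{eq:recursion}. So $H(v)-H(\zero)$ is the
variable $G_{\theta,\theta}(v)$ built from these increments, and
Proposition~\ref{prop:clt} yields $F_{\preceq\zero}(u;v)\le Y+o_\Prob(\sigma)$.
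By reflection, the same bound holds for the paths that meet $\D$ at a vertex
$\succeq\one$. Every path that meets $\D$ is of one of these two kinds, which
proves the claim.

It follows that $X_n=(F_\D(u;v)-h(\theta))/\sigma\tod\mathcal N(0,1)$. By
\eqref{eq:bulk}, $F^\inn(u;v)=h(0)+o_\Prob(\sigma)$. Since
$F=F^\inn\oplus F_\D$, this proves (ii).
\end{proof}

\section{Sharpness and the Explicit Phase Diagram}\label{sec:sharp}

We apply Theorem~\ref{thm:phase} with $N=\lfloor c_1Tn\rfloor$, so that
$\mathcal L_n^\half(0,0;0,T)=c_3n^{-1/3}[F^\half(u;v)-h(0)]$.

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
There are constants $c',C'>0$, depending only on $\alpha$ and $\bar\theta$, such
that
\begin{align*}
D_n&=N\bigl[m(\alpha+\theta_n)+m(\alpha-\theta_n)-2m(\alpha)\bigr]
-r_n\bigl[m(\alpha-\theta_n)-m(\alpha+\theta_n)\bigr]\\
&\ge c'N\theta_n^2-C'r_n\theta_n .
\end{align*}
Since $r_n\le n\theta_n/c$, for large $T$ we have $r_n\le N$ and
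$D_n\ge c'N\theta_n^2/2$. Convexity of $h$ gives $h'(\theta_n)\ge D_n/\theta_n$,
and $h'(0)\le0$ gives $h'(\theta_n)=O(n\theta_n)$. As $n\theta_n^3\to\infty$, it
follows that $\sigma_n^2\asymp n\theta_n$ and that both $\sigma_n/n^{1/3}$ and
$D_n/\sigma_n$ tend to infinity. Now apply Theorem~\ref{thm:phase}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lpp}]
For LPP, $h(t)=(4N-8r_nt)/(1-4t^2)$. Writing $f=f(n)$ and $g=g(n)$, we get
\[
D_n=\frac{8g(2Tg-f)}{1-4\theta_n^2}\,n^{1/3}+O(1),\qquad
h'(\theta_n)=\frac{8\bigl(4Tg-(1+4\theta_n^2)f\bigr)}{(1-4\theta_n^2)^2}\,n^{2/3}+O(1).
\]
In case (i), $-D_n\asymp f^2n^{1/3}$ and $\sigma_n=O(f^{1/2}n^{1/3})$, so
Theorem~\ref{thm:phase}(i) and Theorem~\ref{thm:full} give the claim. In case
(ii), $D_n\asymp g^2n^{1/3}$ and $\sigma_n^2=h'(\theta_n)\asymp gn^{2/3}$, so
$D_n/\sigma_n\to\infty$. In case (iii), $1-4\theta_n^2\to\kappa$, and
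\[
D_n=\bigl(8\xi/\kappa+o(1)\bigr)f^{1/2}n^{1/3},\qquad
\sigma_n^2=\bigl(8/\kappa+o(1)\bigr)fn^{2/3}.
\]
In the last two cases, Theorem~\ref{thm:phase}(ii) with $c_3=2^{-4/3}$ gives the
stated limits.
\end{proof}

\end{document}
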